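\documentclass[11pt,twoside]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RA}{\mathrm{A}}
\newcommand{\RB}{\mathrm{B}}
\newcommand{\RC}{\mathrm{C}}
\newcommand{\RD}{\mathrm{D}}
\newcommand{\Roots}{\mathrm{R}}
\newcommand{\Vor}{\mathrm{Vor}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sprod}[1]{\langle #1\rangle}

\title{Distance avoiding sets for the polytopes of root systems:\\
the Bachoc--Robins conjecture up to a subexponential factor}
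\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bachoc and Robins conjectured that, if the unit ball of a norm tiles $\R^n$ by translation, then a set without two points at distance $1$ has density at most $2^{-n}$.
We prove the conjecture up to a factor $2^{o(n)}$ for the permutohedron, and for the Vorono\"{\i} cell of every lattice between the root lattice and the weight lattice of an irreducible root system.
The chromatic number of these normed spaces is $(2+o(1))^n$.
The same rate holds for the zonotopes generated by the root systems of type $\RA$, $\RB$, $\RC$ and $\RD$.

No symmetry is needed in the proof, and the base $2$ is also approached by the lattices attached to good expander graphs.
The method is to almost double an avoiding set, one coordinate after the other, while a quadratic potential keeps the accumulated displacements inside the facets of the unit ball.
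\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec_intro}

A centrally symmetric convex body $P\subseteq\R^n$ is the unit ball of a norm.
Joining two points whenever their difference lies on the boundary $\partial P$ yields the unit distance graph of $P$.
Its chromatic number $\chi(P)$ and the supremum $m_1(P)$ of the densities of its measurable independent sets have been studied since the Hadwiger--Nelson problem and the work of Larman and Rogers \cite{LR72}.

Both depend strongly on $P$.
For the Euclidean ball, $\chi$ grows exponentially \cite{FW81}, and the base is now known to be at least $2$, see \cite{Dav26a,Dav26b}.
For a typical norm in the sense of Baire, on the other hand, $\chi\leq 2n$ \cite{ABD26}.
There is one large class of norms with a precise prediction.
If $P$ is a parallelohedron, that is, if it tiles $\R^n$ by the translations of a lattice $\Lambda$, then $\frac12\Int(P)+\Lambda$ avoids distance $1$ and has density $2^{-n}$.
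Bachoc and Robins conjectured that
\begin{equation}\label{eq_BR}
	m_1(P)=2^{-n}\quad\mbox{for every parallelohedron }P\subseteq\R^n .
\end{equation}
The conjecture is stated in \cite{BBMP19}, where Bachoc, Bellitto, Moustrou and P\^echer prove it for $n=2$ and for the Vorono\"{\i} cell of the root lattice $\RA_n$.
For $\RD_n$, they obtain it up to a factor $4/3$.
Their proofs pass to a discrete subgraph in which every independent set splits into small cliques of an auxiliary graph.

Hubert, Metzlaff and Riener described the orbit space of a Weyl group on the compact torus by a polynomial matrix inequality \cite{HMR}.
Together with Moustrou, they used this description to compute spectral bounds on $\chi(P)$ for polytopes with Weyl group symmetry \cite{HMMR}.
These bounds are sharp for the cube, and are evaluated numerically for other parallelohedra of small dimension.
The computations concern one root system at a time, which leaves open how $\chi(P)$ grows along the four infinite families.
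The present article determines the rate of growth for the Vorono\"{\i} cells and the zonotopes of these families.

The central case is the permutohedron, the Vorono\"{\i} cell of the weight lattice $\RA_n^*$.
It is the regular hexagon for $n=2$ and the truncated octahedron for $n=3$.
It has $2^{n+1}-2$ facets, the largest number possible for a parallelohedron.
As observed in \cite{ABS25}, the theorem of Frankl and Wilson gives an exponential lower bound on $\chi$ for norms that are invariant under permutations of the coordinates.
The base obtained in \cite{FW81} is about $1.2$, and we know of no better asymptotic bound for the permutohedron in the literature.

We write $\chi_m(P)$ for the chromatic number with measurable color classes.
It is an upper bound for both $\chi(P)$ and $1/m_1(P)$.

\begin{theorem}\label{thm_intro}
For every $\eta\in(0,1)$, there exists $n_0$ with the following property.
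Let $\Roots$ be an irreducible root system of rank $n\geq n_0$, and let $P$ be either
\begin{enumerate}
\item the Vorono\"{\i} cell of a lattice between the root lattice and the weight lattice of $\Roots$, or
\item the zonotope generated by the roots of $\Roots$.
\end{enumerate}
Then each of the numbers $\chi(P)$, $\chi_m(P)$ and $1/m_1(P)$ lies between $(2-\eta)^n$ and $(2+\eta)^n$.
In the first case, they are at most $2^n$.
\end{theorem}

The proof is completed in Section~\ref{sec_main}.
The lattices of type $\RB$, $\RC$ and $\RD$ are easy and are included to cover all types.
The substance lies in the lattices of type $\RA$ and in the zonotopes.

The permutohedron belongs to the family of Vorono\"{\i} cells of lattices of the first kind.
These lattices correspond to weighted graphs on $n+1$ vertices, and $\RA_n^*$ corresponds to the complete graph.
Our argument only needs the cuts of the graph to be close to those of a complete graph.

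\begin{theorem}\label{thm_intro2}
For every $\eta\in(0,1)$, there exist $\delta>0$ and $n_0$ with the following property.
If $P$ is the Vorono\"{\i} cell of the lattice of a $\delta$--expanding graph on $n+1$ vertices and $n\geq n_0$, then
\[
	(2-\eta)^n\leq\chi(P)\leq 2^n\quad\mbox{and}\quad 2^{-n}\leq m_1(P)\leq(2-\eta)^{-n}.
\]
\end{theorem}

The notion of expansion is given in Definition~\ref{def_expanding}.
It is satisfied by all $d$--regular graphs whose second eigenvalue is at most $\delta d$, and by an open set of lattices around $\RA_n^*$.
We stress that \eqref{eq_BR} itself is not proven here, not even for the permutohedron.
What we obtain is the conjectured base $2$.

The mechanism is easiest to see for the cube $[-1,1]^n$.
An avoiding set $A$ is disjoint from $A+e_1$, so that $A+\{0,e_1\}$ is twice as dense as $A$.
This larger set is still disjoint from its translate by $e_2$, because $e_2$ and $e_2\pm e_1$ lie on the same facet.
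After $n$ doublings, the density is $2^n$ times that of $A$ and is at most $1$.

Let us explain how to carry this over to the permutohedron.
In suitable coordinates, it fills the cube up to a factor $e^{-o(n)}$ in volume.
However, it only contains vectors whose entries are less spread out than a uniform sample from $[-1,1]$.
The displacements $\{0,1\}^n$ used above are far too large, and there is no room to spare: an interval of length $1$ can only be doubled by moving its points through distances as large as a uniform sample from $[-1/2,1/2]$.
We first show that the interval is the worst case among all avoiding subsets of a line.
This controls the displacement in each coordinate on average over the points of the set.
What we need is control over all coordinates of each single point, and the coordinates may be correlated in an arbitrary way.
We therefore work in about $\sqrt n$ rounds.
After each round, we keep only a polynomial fraction of the points, chosen so that earlier deviations are corrected.
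The total loss is subexponential.

The coordinatewise scheme is in the spirit of Knothe's proof of the Brunn--Minkowski inequality \cite{Kno57}.
The one--dimensional step uses isotonic regression \cite{BBBB72}, together with a discrete form of the description of extreme points under majorization by Kleiner, Moldovanu and Strack \cite{KMS21}.
The selection rule uses the quadratic potential from Blackwell's approachability theorem \cite{Bla56}.
We prove everything that we need from these sources.

The article is organized in the following way.
Section~\ref{sec_prelim} reduces the problem to finite configurations and fixes the notation for lattices.
Section~\ref{sec_doubling} contains the general criterion, Theorem~\ref{thm_criterion}, which makes no reference to root systems.
It is applied to type $\RA$ and to expanders in Section~\ref{sec_A}, and to the types $\RB$, $\RC$ and $\RD$ in Section~\ref{sec_BCD}.
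Section~\ref{sec_main} assembles the proofs of the two theorems above.

\section{The unit distance graph of a polytope}
\label{sec_prelim}

The material of this section is known, see \cite{LR72,BBMP19} for unit distance graphs and \cite{Bou68,CS99} for root systems and lattices.
We use the notation $[N]:=\{1,\ldots,N\}$, $t_+:=\max\{t,0\}$ and
\[
	z(T):=\sum_{i\in T}z_i\qquad(z\in\R^N,\ T\subseteq[N]).
\]

\subsection{Densities, colorings and finite configurations}

Let $P=-P$ be a convex body in a real vector space $V$ of dimension $n$.
A subset of $V$ is \textbf{avoiding} if no difference of two of its points lies on $\partial P$.
The \textbf{chromatic number} $\chi(P)$ is the least number of avoiding sets that cover $V$, and $\chi_m(P)$ is the least number of measurable ones.
The density of a measurable set is the upper limit of its relative volume in the cubes $[-L,L]^n$ for $L\to\infty$, and $m_1(P)$ is the supremum of the densities of measurable avoiding sets.

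For a finite family $(x_i)_{i\in I}$ of points in $V$, repetitions allowed, let $\alpha$ be the largest size of a subset $I'\subseteq I$ such that $\{x_i\,\vert\,i\in I'\}$ is avoiding.
The \textbf{independence ratio} $\iota(P)$ is the infimum of $\alpha/|I|$ over all such families.
It is invariant under linear isomorphisms.

\begin{lemma}\label{lem_sandwich}
The numbers $\chi(P)$ and $1/m_1(P)$ lie between $1/\iota(P)$ and $\chi_m(P)$.
\end{lemma}
\begin{proof}
A coloring of a finite family needs at least $|I|/\alpha$ colors.
If $A$ is avoiding, then, for every $x\in V$, at most $\alpha$ of the points $x+x_i$ lie in $A$.
Averaging over $x$ in a large cube shows that the density of $A$ is at most $\alpha/|I|$.
Finally, one of the classes of a measurable coloring with $k$ colors has density at least $1/k$.
\end{proof}

It thus suffices to bound $\iota(P)$ and $\chi_m(P)$ from above.

\subsection{Lattices and root systems}

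Let $V$ be Euclidean.
The \textbf{Vorono\"{\i} cell} of a full--dimensional lattice $\Lambda\subseteq V$ is
\[
	\Vor(\Lambda):=\{x\in V\,\vert\,2\sprod{x,\mu}\leq|\mu|^2\mbox{ for all }\mu\in\Lambda\}.
\]
It is a polytope that tiles $V$ by $\Lambda$, and a larger lattice has a smaller cell.

\begin{lemma}\label{lem_upper}
If $P=\Vor(\Lambda)$, then $\chi_m(P)\leq 2^n$.
\end{lemma}
\begin{proof}
Fix a vector $g$ that is not parallel to any facet of $P$.
For $x\in V$, there is a unique $\mu\in\frac12\Lambda$ such that $x+tg\in\mu+\frac12\Int(P)$ for all small $t>0$.
Color $x$ with the class of $\mu$ modulo $\Lambda$.
Two points of the same color differ by an element of $\Int(P)+\Lambda$, and this set does not meet $\partial P$.
\end{proof}

An irreducible root system $\Roots$ of rank $n\geq 9$ is of type $\RA_n$, $\RB_n$, $\RC_n$ or $\RD_n$.
Its \textbf{zonotope} is the Minkowski sum of the segments $[-\alpha,\alpha]$ over the positive roots $\alpha$.

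For type $\RA_n$, we set $\nu:=n+1$ and $V:=\{x\in\R^\nu\,\vert\,x([\nu])=0\}$.
The roots are the $e_u-e_v$ and the root lattice is $\RA_n=\Z^\nu\cap V$.
The weight lattice $\RA_n^*$ consists of the $\mu\in V$ whose coordinates have integral differences.
The quotient $\RA_n^*/\RA_n$ is cyclic of order $\nu$.
For $T\subseteq[\nu]$, the weight
\begin{equation}\label{eq_weights}
	\omega_T:=\sum_{u\in T}e_u-\frac{|T|}{\nu}\,\one
	\qquad\mbox{satisfies}\qquad
	|\omega_T|^2=|T|\left(1-\frac{|T|}{\nu}\right),
\end{equation}
and its class generates the quotient if $|T|\in\{1,\nu-1\}$.

For the other types, $V=\R^n$.
The positive roots are the $e_u\pm e_v$ with $u<v$, together with the $e_u$ in type $\RB_n$ and the $2e_u$ in type $\RC_n$.
In all three cases, the root lattice contains $\RD_n=\{x\in\Z^n\,\vert\,x([n])\mbox{ even}\}$ and the weight lattice is contained in $\RD_n^*=\Z^n\cup(\frac12\one+\Z^n)$.

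\section{Doubling along flat facets}
\label{sec_doubling}

This section provides the tool that is used for all types.
We bound $\iota(P)$ under the assumption that many facets of $P$ contain the typical part of a cube.

\subsection{Spreading a set of integers}

We begin on a line.
The goal is to move the points of a set without two elements at distance $q$ until they are almost $2$ apart, and to pay no more than for the interval $\{1,\ldots,q\}$.

\begin{lemma}\label{lem_line}
Let $\theta\in(0,1)$, let $q$ be a positive integer and let $E\subseteq\Z$ be a finite set, no two elements of which differ by $q$.
Then there is a map $v:E\to\R$ with the following properties.
\begin{enumerate}
\item The points $x+v(x)$, $x\in E$, have pairwise distances at least $1+\theta$.
\item For every convex function $\psi:\R\to\R$, we have
\[
	\sum_{x\in E}\psi(v(x))\leq|E|\int_{-1/2}^{1/2}\psi(\theta q t)\,\mathrm{d}t .
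\]
In particular, $|v(x)|\leq\theta q/2$ for all $x\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $E=\{x_1<\ldots<x_M\}$ and $y_i:=x_i-(1+\theta)i$.
Let $C$ be the greatest convex function on $[0,M]$ with $C(k)\leq y_1+\ldots+y_k$ for $k=0,\ldots,M$, and let $\widehat y_1\leq\ldots\leq\widehat y_M$ be its slopes.
We set $v(x_i):=v_i:=\widehat y_i-y_i$.
Then $x_i+v_i=\widehat y_i+(1+\theta)i$, which proves \emph{1}.

For \emph{2.}, we split $[M]$ into maximal runs on which $\widehat y_i$ is constant and treat each run separately.
Renumber a run as $1,\ldots,\ell$.
The function $C$ agrees with the partial sums at both ends of the run and lies below them in between.
Moreover, $v_{i+1}-v_i=1+\theta-(x_{i+1}-x_i)$ within the run.
Hence, $(v_1,\ldots,v_\ell)$ lies in the polytope $\Pi$ defined by
\begin{equation}\label{eq_polytope}
	v_1+\ldots+v_k\leq 0\quad\mbox{and}\quad v_{k+1}-v_k\leq\theta\quad(1\leq k<\ell),
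	\qquad v_1+\ldots+v_\ell=0 .
\end{equation}

We claim that $\ell\leq q$.
Any $2q$ consecutive integers form $q$ pairs with difference $q$ and so contain at most $q$ points of $E$.
Therefore, $x_{i+q}-x_i\geq 2q$ and $v_{i+q}-v_i\leq(\theta-1)q<0$ whenever $i+q\leq\ell$.
If $\ell>q$, then the sum of the last $\ell-q$ entries is strictly smaller than the sum of the first $\ell-q$ entries.
By \eqref{eq_polytope}, the former sum is nonnegative and the latter is nonpositive, a contradiction.

The convex function $\sum_i\psi(v_i)$ attains its maximum over $\Pi$ at a vertex, so we may assume that $v$ is one.
Cut $[\ell]$ into segments after every index $k$ with $v_1+\ldots+v_k=0$.
At such a cut with $k<\ell$, we have $v_k\geq0\geq v_{k+1}$, so that the inequality $v_{k+1}-v_k\leq\theta$ is strict.
Suppose that $v_{i+1}-v_i<\theta$ for two indices $i,i+1$ of one segment.
Let $u\neq0$ be a vector with sum $0$ that vanishes outside the segment, is constant on the part up to $i$ and is constant on the remaining part.
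Adding a multiple of $u$ to $v$ only affects inequalities in \eqref{eq_polytope} that are strict.
This is impossible at a vertex.
Thus, on a segment of length $k\leq q$, the entries of $v$ are $\theta(i-\frac{k+1}{2})$ for $1\leq i\leq k$.
By Jensen's inequality,
\[
	\sum_{i=1}^k\psi\left(\theta\left(i-\frac{k+1}{2}\right)\right)
	\leq k\int_{-1/2}^{1/2}\psi(\theta kt)\,\mathrm{d}t
	\leq k\int_{-1/2}^{1/2}\psi(\theta qt)\,\mathrm{d}t,
\]
where the second step uses that $\lambda\mapsto\int_{-1/2}^{1/2}\psi(\lambda t)\,\mathrm{d}t$ is even and convex.
Summing over the segments and runs gives the inequality.
The bound on $|v(x)|$ is the case $\psi(t)=(|t|-\theta q/2)_+$.
\end{proof}

\begin{example}
For $E=\{1,\ldots,q\}$, the proof gives $v(x)=\theta(x-\frac{q+1}{2})$, the dilation by $1+\theta$ about the midpoint.
If $q$ is odd and $E$ consists of even integers, then it gives $v=0$.
Both sets can be extended periodically to sets of density $1/2$ without the difference $q$.
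\end{example}

\subsection{Flat frames}

For $\theta,\varepsilon\in(0,1)$, we define the centrally symmetric polytope
\begin{equation}\label{eq_Q}
	Q=Q_N(\theta,\varepsilon):=\left\{z\in\R^N\,\middle\vert\,|z(T)|\leq|T|\left(\theta\left(1-\frac{|T|}{N}\right)+\varepsilon\right)\mbox{ for all }T\subseteq[N]\right\}.
\end{equation}
Up to the error $\varepsilon$, it consists of the vectors that are majorized by a uniform sample from $[-\theta,\theta]$.
In particular, $z\in Q$ satisfies $|z_i|\leq\theta+\varepsilon$ and $|z([N])|\leq\varepsilon N$.

\begin{definition}\label{def_frame}
A \textbf{flat frame} of $P$ with size $N$ and parameters $(\theta,\varepsilon)$ is a linear map $\varphi:\R^N\to V$ that satisfies one of the following two conditions.
\begin{enumerate}
\item[$\mathrm{(I)}$] We have $\varphi(e_j+z)\in\partial P$ for all $j\in[N]$ and all $z\in Q$ with $z_j=0$.
\item[$\mathrm{(II)}$] We have $\varphi(e_j-e_l+z)\in\partial P$ for all distinct $j,l\in[N]$ and all $z\in Q$ with $z_j=z_l=0$.
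\end{enumerate}
\end{definition}

\begin{theorem}\label{thm_criterion}
Let $\theta,\varepsilon,\eta\in(0,1)$ with $\theta$ rational.
There exists $N_0$, such that every $P$ with a flat frame of size $N\geq N_0$ and parameters $(\theta,\varepsilon)$ satisfies
\[
	\iota(P)\leq(1+\theta)^{-(1-\eta)N}.
\]
\end{theorem}

The rest of this section is devoted to the proof.
We write $\theta=a/p$ with positive integers $a,p$, fix an integer $q\geq6/\varepsilon$ and set $L:=2qN$.
Consider the family of points $\varphi(x/q)$ with $x\in[L]^N$, and let $A\subseteq[L]^N$ be a nonempty set of indices whose points form an avoiding set.
We have to bound $|A|/L^N$.
Implied constants depend only on $\theta$, $\varepsilon$ and $\eta$.

\subsection{One doubling step}

A \textbf{state} consists of a set $J\subseteq[N]$ of used coordinates, a finite nonempty set $G\subseteq\R^N$ and a \textbf{displacement} $z(w)\in\frac1p\Z^N$ for each $w\in G$, such that
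\[
	w-z(w)\in A,\qquad z_i(w)=0\quad(i\notin J),\qquad|z_i(w)|\leq\frac{\theta q}{2}+1\quad(i\in J).
\]
Note that $\theta q/2+1\leq q$.
The state is \textbf{admissible} if $z(w)\in\frac q2Q$ for all $w\in G$.
We start with $J=\emptyset$ and $G=A$.

To monitor admissibility, let $\mathcal{S}:=\{\pm1\}\times\{-q,\ldots,q\}$.
For $(\sigma,s)\in\mathcal{S}$, we set
\[
	\psi_{\sigma,s}(t):=(\sigma t-s-1)_+
	\quad\mbox{and}\quad
	\Psi(s):=\int_{-1/2}^{1/2}(\theta qt-s)_+\,\mathrm{d}t .
\]
The function $\Psi$ is defined and nonincreasing on all of $\R$.
The \textbf{excess} of $w\in G$ is the vector $y(w)\in\R^{\mathcal{S}}$ with entries
\begin{equation}\label{eq_excess}
	y_{\sigma,s}(w):=\sum_{i\in J}\big(\psi_{\sigma,s}(z_i(w))-\Psi(s)\big).
\end{equation}
Every summand lies in $[-2q,2q]$.

\begin{lemma}\label{lem_admissible}
If all entries of $y(w)$ are at most $\varepsilon N/2$, then $z(w)\in\frac q2Q$.
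\end{lemma}
\begin{proof}
Let $z:=z(w)$, $T\subseteq[N]$, $k:=|T|$ and $\tau:=k/N$.
We have to show $|z(T)|\leq\frac{qk}{2}(\theta(1-\tau)+\varepsilon)$.
If $\tau<\varepsilon/2$, this follows from
\[
	|z(T)|\leq k\left(\frac{\theta q}{2}+1\right)=\frac{qk}{2}\left(\theta(1-\tau)+\theta\tau+\frac2q\right).
\]
Now let $\tau\geq\varepsilon/2$ and $\sigma\in\{\pm1\}$.
Set $s_0:=\theta q(\frac12-\tau)$ and $s:=\lceil s_0\rceil$, so that $\Psi(s)\leq\Psi(s_0)=\theta q\tau^2/2$.
For $i\notin J$, we have $\psi_{\sigma,s}(z_i)\leq(-s)_+\leq\Psi(s)$.
Therefore,
\[
	\sigma z(T)\leq k(s+1)+\sum_{i=1}^N\psi_{\sigma,s}(z_i)
	\leq k(s_0+2)+N\Psi(s_0)+\frac{\varepsilon N}{2}
	\leq k\left(\frac{\theta q}{2}(1-\tau)+3\right).
\]
Since $3\leq q\varepsilon/2$, the statement follows.
\end{proof}

\begin{lemma}\label{lem_step}
Consider an admissible state with $|J|\leq N-2$.
There are a coordinate $j\notin J$ and a subset $G'\subseteq G$ with $|G\setminus G'|\leq|G|/(N-|J|)$, such that one can assign to each $w\in G'$ exactly $p+a$ \textbf{children} $w+\zeta e_j$ with the following properties.
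\begin{enumerate}
\item The children are pairwise distinct.
With the displacements $z(w)+\zeta e_j$, they form a state whose set of used coordinates is $J\cup\{j\}$.
\item For every $(\sigma,s)\in\mathcal{S}$, the mean of $\psi_{\sigma,s}(\zeta)$ over all children is at most $\Psi(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $w',w''\in G$, the two points $w'-z(w')$ and $w''-z(w'')$ of $A$ differ by $w'-w''+qz$, where
\[
	z:=\frac{z(w'')-z(w')}{q}\in Q
\]
vanishes outside $J$.
Hence, under condition $\mathrm{(I)}$, no two points of $G$ differ by $qe_j$ with $j\notin J$.
Under condition $\mathrm{(II)}$, no two points differ by $qe_j-qe_l$ with distinct $j,l\notin J$.
In both cases, for every $w\in G$, there is at most one $j\notin J$ with $w+qe_j\in G$.
So we can choose $j\notin J$ for which this happens for at most $|G|/(N-|J|)$ points $w$.
Discarding these points leaves $G'$.

On each line parallel to $e_j$, the $j$--th coordinates of the points of $G'$ are integers, and no two of them differ by $q$.
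Let $v$ be the map from Lemma~\ref{lem_line} for this line.
The children of $w$ are the points of the line whose $j$--th coordinate lies in
\[
	\frac1p\Z\,\cap\,\left[w_j+v(w_j)-\frac{1+\theta}{2},\,w_j+v(w_j)+\frac{1+\theta}{2}\right).
\]
These intervals are disjoint and each contains $p(1+\theta)=p+a$ points of $\frac1p\Z$.
A child has $|\zeta-v(w_j)|\leq1$.
This gives $|\zeta|\leq\theta q/2+1$ and $\psi_{\sigma,s}(\zeta)\leq(\sigma v(w_j)-s)_+$.
The second property now follows from Lemma~\ref{lem_line} with the convex function $t\mapsto(\sigma t-s)_+$.
\end{proof}

\subsection{Selection in rounds}

Lemma~\ref{lem_step} says that the excess does not grow on average.
We turn this into a bound for every point by passing to subsets from time to time.
For $y\in\R^{\mathcal{S}}$, we denote by $y_+$ the entrywise positive part and by $|y|$ the Euclidean norm.

\begin{proof}[Proof of Theorem~\ref{thm_criterion}]
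We perform $B:=\lfloor\sqrt N\rfloor$ rounds of $m:=\lfloor(1-\eta/2)N/B\rfloor$ steps each.
At least $\eta N/2$ coordinates are unused at any time.
Set
\[
	\kappa:=\frac3\eta,\qquad\Gamma:=|\mathcal{S}|\,(2qm)^2,\qquad h:=2pq+1,
\]
and let $N$ be so large that $B\geq2\kappa$ and $\eta N\geq4$.
We show by induction that, after $b\leq B$ rounds, we have a state with $|J|=bm$ in which all points have the same excess $y^{(b)}$, and
\begin{equation}\label{eq_invariant}
	|y^{(b)}_+|^2\leq\left(1-\frac\kappa B\right)^{-b}b\,\Gamma,
	\qquad
	|G|\geq|A|\left(\frac{(p+a)^m}{B\,(m+1)^h}\right)^b .
\end{equation}
This is clear for $b=0$.
Assume that it holds for some $b<B$, and write $y:=y^{(b)}$.

\emph{The steps are possible.}
By \eqref{eq_invariant}, we have $|y_+|^2\leq e^{2\kappa}B\Gamma=O(N^{3/2})$.
One step changes each entry of the excess by at most $2q$.
During the next $m$ steps, all entries of all excess vectors are therefore at most $|y_+|+2qm=O(N^{3/4})$.
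For large $N$, this is less than $\varepsilon N/2$.
By Lemma~\ref{lem_admissible}, all these states are admissible, and we can apply Lemma~\ref{lem_step} $m$ times in a row.
Let $G^*$ be the resulting set.

\emph{Many points of $G^*$ have a small excess.}
Choose a point of $G$ uniformly at random and follow it through the $m$ steps.
If the current point is discarded, we stop.
Otherwise, we move to one of its children, chosen uniformly.
After $i$ steps, every point of the current set is reached with the same probability $|G|^{-1}(p+a)^{-i}$.
Hence, the probability of ever stopping is at most
\[
	\frac{m}{\eta N/2}\leq\frac{2}{\eta B}.
\]
Let $\Delta\in\R^{\mathcal{S}}$ be the total change of the excess over the completed steps.
Given that a step is completed, the new point is uniformly distributed among all children of that step.
So Lemma~\ref{lem_step} yields $\E\Delta\leq0$ in every entry.
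We also have $|\Delta|^2\leq\Gamma$ and $|(y+\Delta)_+|\leq|y_++\Delta|$.
It follows that
\[
	\E\,|(y+\Delta)_+|^2\leq|y_+|^2+2\sprod{y_+,\E\Delta}+\Gamma\leq|y_+|^2+\Gamma .
\]
By Markov's inequality, the event
\begin{equation}\label{eq_good}
	|(y+\Delta)_+|^2\leq\left(1-\frac\kappa B\right)^{-1}\left(|y_+|^2+\Gamma\right)
\end{equation}
has probability at least $\kappa/B$.
With probability at least $\kappa/B-2/(\eta B)\geq1/B$, it occurs and we have not stopped.
Thus, at least $|G|(p+a)^m/B$ points of $G^*$ have an excess $y+\Delta$ that satisfies \eqref{eq_good}.

\emph{Many of them have the same excess.}
The excess of a point of $G^*$ is determined by the multiset of the $m$ new entries of its displacement.
These entries lie in $\frac1p\Z\cap[-q,q]$, a set of size $h$, so that there are at most $(m+1)^h$ multisets.
Among the points with \eqref{eq_good}, we keep those with the most frequent multiset.
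This gives \eqref{eq_invariant} for $b+1$.

After $B$ rounds, the coordinates of the points of $G$ lie in $[1-q,L+q]$.
The $Bm$ used ones belong to $\frac1p\Z$ and the others to $\Z$.
Hence, $|G|\leq p^{Bm}(L+2q)^N\leq e\,p^{Bm}L^N$, and \eqref{eq_invariant} implies
\[
	\frac{|A|}{L^N}\leq e\,(1+\theta)^{-Bm}\left(B\,(m+1)^h\right)^B
	\leq(1+\theta)^{-(1-\eta/2)N}\,e^{O(\sqrt N\log N)} .
\]
For large $N$, the right--hand side is at most $(1+\theta)^{-(1-\eta)N}$.
\end{proof}

\section{Type $\RA$}
\label{sec_A}

In this section, $\nu=n+1$ and $V=\{x\in\R^\nu\,\vert\,x([\nu])=0\}$.
Given $\eta\in(0,1)$, we fix a rational $\theta\in(0,1)$ and $\rho\in(0,1/2)$ with
\begin{equation}\label{eq_parameters}
	(1+\theta)^{(1-\rho)(1-2\rho)}\geq2-\eta,
	\qquad\mbox{and set}\qquad
	\varepsilon:=\delta:=\frac{\rho\,(1-\theta)}{20},\quad N:=\nu-\lceil\rho\nu\rceil .
\end{equation}
For large $n$, we have $N\geq(1-2\rho)n$.
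By Theorem~\ref{thm_criterion} with $\rho$ in place of $\eta$, a flat frame of size $N$ with parameters $(\theta,\varepsilon)$ then implies $\iota(P)\leq(2-\eta)^{-n}$.

\subsection{A coordinate section}

The coordinates of $V$ are dependent.
We use the first $N$ of them freely and let the remaining ones absorb the sum.
For $d_1,\ldots,d_N\in[1-\delta-1/\nu,\,1]$, define
\begin{equation}\label{eq_phi}
	\varphi:\R^N\to V,\quad t\mapsto(d_1t_1,\ldots,d_Nt_N,-s,\ldots,-s),
	\qquad\mbox{where}\quad s:=\frac{1}{\nu-N}\sum_{i=1}^Nd_it_i .
\end{equation}
We also set $\beta:=(\varepsilon+\delta+2/\nu)/\rho$.
By \eqref{eq_parameters}, for large $n$,
\begin{equation}\label{eq_slack}
	\beta+3\delta+\frac4\nu\leq\frac{1-\theta}{2}.
\end{equation}

\begin{lemma}\label{lem_section}
Let $t=e_j+z$ be as in condition $\mathrm{(I)}$ or $t=e_j-e_l+z$ as in condition $\mathrm{(II)}$, and let $x:=\varphi(t)$.
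If $T\subseteq[\nu]$ has $k\leq\nu/2$ elements and does not contain $j$, nor $l$ in the second case, then
\[
	|x(T)|\leq k\left(\theta\left(1-\frac k\nu\right)+\beta\right).
\]
\end{lemma}
\begin{proof}
Let $\gamma:=\delta+1/\nu$.
Since $|z_i|\leq\theta+\varepsilon\leq1$, we have $|d_iz_i-z_i|\leq\gamma$.
This gives $|\sum_id_it_i|\leq(\varepsilon+\gamma)N+1$ and so $|s|\leq\beta$.
If $T_1:=T\cap[N]$ has $k_1$ elements, then \eqref{eq_Q} yields
\[
	|x(T_1)|\leq k_1\left(\theta\left(1-\frac{k_1}{N}\right)+\varepsilon+\gamma\right)
	\leq\theta k_1\left(1-\frac{k_1}{\nu}\right)+k_1\beta .
\]
Each of the other $k-k_1$ elements contributes at most $\beta$, and $k(1-k/\nu)$ is increasing on $[0,\nu/2]$.
\end{proof}

\subsection{The permutohedron and the lattices of expanders}

A lattice is \textbf{of the first kind} if it is generated by vectors $b_1,\ldots,b_\nu$ with sum $0$ and $w_{uv}:=-\sprod{b_u,b_v}\geq0$ for $u\neq v$.
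The Gram matrix of the $b_u$ is the Laplacian of the graph with edge weights $w_{uv}$, and every connected weighted graph occurs.
For $T\subseteq[\nu]$, the vector $b_T:=\sum_{u\in T}b_u$ has squared length
\[
	c(T):=\sum_{u\in T,\,v\notin T}w_{uv},
\]
the weight of the cut defined by $T$.
Conway and Sloane \cite{CS92} show that the Vorono\"{\i} cell is defined by the inequalities $2\sprod{x,b_T}\leq|b_T|^2$ alone.
The linear isomorphism $x\mapsto(2\sprod{x,b_u})_u$ thus maps it onto
\begin{equation}\label{eq_Pw}
	P_w:=\{x\in V\,\vert\,x(T)\leq c(T)\mbox{ for all }T\subseteq[\nu]\}.
\end{equation}

\begin{definition}\label{def_expanding}
A weighted graph on $[\nu]$ is \textbf{$\delta$--expanding} if, after multiplying all weights by a common positive factor,
\[
	c(\{u\})\leq1\quad(u\in[\nu])
	\qquad\mbox{and}\qquad
	c(T)\geq(1-\delta)\,|T|\left(1-\frac{|T|}{\nu}\right)\quad(T\subseteq[\nu]).
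\]
\end{definition}

\begin{proposition}\label{prop_expander}
For large $n$, every $\delta$--expanding graph on $[\nu]$ satisfies $\iota(P_w)\leq(2-\eta)^{-n}$.
\end{proposition}
\begin{proof}
We normalize the weights as in Definition~\ref{def_expanding}.
Then $d_i:=c(\{i\})$ lies in $[1-\delta-1/\nu,1]$, and
\[
	2\,w_{uv}=c(\{u\})+c(\{v\})-c(\{u,v\})\leq2\delta+\frac4\nu .
\]
We show that the map \eqref{eq_phi} satisfies condition $\mathrm{(I)}$.
Let $x:=\varphi(e_j+z)$ with $z\in Q$ and $z_j=0$.
Since $x_j=c(\{j\})$, we have $x\in\partial P_w$ as soon as $x\in P_w$.
Passing to the complement of $T$ preserves $c(T)$ and changes the sign of $x(T)$.
So it suffices to prove $|x(T)|\leq c(T)$ for $|T|\leq\nu/2$.

Let $T':=T\setminus\{j\}$ and $k:=|T'|$.
By Lemma~\ref{lem_section}, \eqref{eq_slack} and $1-k/\nu\geq1/2$,
\[
	|x(T')|\leq k\left(1-\frac k\nu-3\delta-\frac4\nu\right)
	\leq c(T')-k\left(2\delta+\frac4\nu\right)
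	\leq c(T')-2\sum_{u\in T'}w_{ju}.
\]
This settles the case $j\notin T$.
If $j\in T$, then adding $x_j=c(\{j\})$ to the right--hand side gives exactly $c(T)$.
\end{proof}

\begin{example}\label{ex_permutohedron}
The weight lattice $\RA_n^*$ is generated by the vectors $b_u=\omega_{\{u\}}$, for which $w_{uv}=1/\nu$ and $c(T)=|T|(1-|T|/\nu)$.
This graph is $0$--expanding, and $P_w=2\,\Vor(\RA_n^*)$ is the permutohedron.
The zonotope of the root system $\RA_n$ is $\nu P_w$, as both are the convex hull of the permutations of $(n,n-2,\ldots,-n)$.

All weights in the range $1-\delta\leq\nu\,w_{uv}\leq1$ give $\delta$--expanding graphs.
As the $w_{uv}$ are linear coordinates on the space of quadratic forms, this covers a neighborhood of $\RA_n^*$ up to scaling.
\end{example}

\begin{example}
Consider a $d$--regular graph whose adjacency matrix has second largest eigenvalue at most $\delta d$, and give all edges the weight $1/d$.
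On $V$, the eigenvalues of the Laplacian are at least $1-\delta$.
Evaluating its quadratic form at $\omega_T$ and using \eqref{eq_weights} shows that the graph is $\delta$--expanding.
In particular, Proposition~\ref{prop_expander} applies to all large Ramanujan graphs of degree $d\geq4/\delta^2$.
\end{example}

\subsection{The other lattices of type $\RA$}

Let $\Lambda$ be a lattice with $\RA_n\subseteq\Lambda\subsetneq\RA_n^*$.
The weights $\omega_{\{u\}}$ are not in $\Lambda$, so the facets used in the previous proof are no longer present.
They are replaced by the facets orthogonal to the roots, which is the purpose of condition $\mathrm{(II)}$.

\begin{lemma}\label{lem_coxeter}
Assume that $x\in V$ satisfies $x_u-x_v\leq2$ for all $u,v$ and $x(T)\leq|T|(1-|T|/\nu)$ whenever $2\leq|T|\leq\nu-2$.
Then $x/2\in\Vor(\Lambda)$.
\end{lemma}
\begin{proof}
Among the points of $\Lambda$ nearest to $x/2$, let $\mu$ be a shortest one.
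We have to show $\mu=0$.
If $\mu_u-\mu_v\geq2$, then $\mu':=\mu-(e_u-e_v)\in\Lambda$ is shorter than $\mu$, and
\[
	|x/2-\mu'|^2-|x/2-\mu|^2=(x_u-x_v)-2(\mu_u-\mu_v)+2\leq0,
\]
a contradiction.
Hence, $\mu=\omega_T$ for some $T$.
If $\mu\neq0$, then $2\leq|T|\leq\nu-2$, because $\Lambda\neq\RA_n^*$.
But then $2\sprod{x/2,\mu}=x(T)\leq|\mu|^2$, so that $0$ is at least as near to $x/2$ as $\mu$.
This is again a contradiction.
\end{proof}

\begin{proposition}\label{prop_coxeter}
For large $n$, every lattice $\Lambda$ with $\RA_n\subseteq\Lambda\subsetneq\RA_n^*$ satisfies $\iota(\Vor(\Lambda))\leq(2-\eta)^{-n}$.
\end{proposition}
\begin{proof}
We take $d_1=\ldots=d_N=1$ in \eqref{eq_phi} and verify condition $\mathrm{(II)}$ for the polytope $2\,\Vor(\Lambda)$.
Let $x:=\varphi(e_j-e_l+z)$ with $z\in Q$ and $z_j=z_l=0$.
Then $x_j=1$ and $x_l=-1$, so $x/2$ is equidistant from $0$ and the root $e_j-e_l$.
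It remains to check the assumptions of Lemma~\ref{lem_coxeter}.

By Lemma~\ref{lem_section}, all other coordinates of $x$ have absolute value at most $\theta+\beta\leq1$.
This gives the first assumption.
For the second, it suffices to bound $|x(T)|$ for $2\leq k:=|T|\leq\nu/2$.
If $T$ contains neither $j$ nor $l$, then Lemma~\ref{lem_section} and \eqref{eq_slack} give $|x(T)|\leq k(1-k/\nu)$.
Otherwise, we apply them to $T\setminus\{j,l\}$, which has at most $k-1$ elements, and obtain
\[
	|x(T)|\leq1+(k-1)\left(1-\frac{k-1}{\nu}-\frac3\nu\right)
	=k-\frac{k^2+k-2}{\nu}\leq k\left(1-\frac k\nu\right).\qedhere
\]
\end{proof}

\section{Types $\RB$, $\RC$ and $\RD$}
\label{sec_BCD}

The three remaining families can be treated together.
In this section, $V=\R^n$ and $n\geq4$.

\subsection{The lattices}

Here, the vertices of a cube are enough, and the loss is only linear in $n$.
The argument is Plotkin's bound from coding theory.
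For $\RD_n$ itself, the estimate in \cite{BBMP19} is stronger.

\begin{proposition}\label{prop_latticesD}
If $\RD_n\subseteq\Lambda\subseteq\RD_n^*$, then $\iota(\Vor(\Lambda))\leq(2n+2)\,2^{-n}$.
\end{proposition}
\begin{proof}
Let $x\in\{0,\pm1/2\}^n$ have $k$ nonzero entries with $2\leq k\leq n/2$.
Then $x$ lies in
\[
	\Vor(\RD_n^*)=\{x\,\vert\,\|x\|_\infty\leq1/2,\ \|x\|_1\leq n/4\}\subseteq\Vor(\Lambda)
\]
and is equidistant from $0$ and a root of $\RD_n$.
Hence, $x\in\partial\,\Vor(\Lambda)$.

Now take an avoiding subset of $\{\pm1/4\}^n$ and split it according to the parity of the number of positive entries.
Two points in the same part differ in at least $2$, and thus in more than $n/2$, coordinates.
So their inner product is negative.
There are at most $n+1$ vectors in $\R^n$ with pairwise negative inner products.
\end{proof}

\subsection{The zonotopes}

Let $Z$ be the zonotope of a root system of type $\RD_n$, $\RB_n$ or $\RC_n$, and let $c$ be $0$, $1$ or $2$, respectively.
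With $h:=2(n-1)+c\leq2n$, we have $Z\subseteq[-h,h]^n$.
We fix a rational $\theta\in(0,1)$ and set $\varepsilon:=(1-\theta)/4$ and $Q:=Q_n(\theta,\varepsilon)$.

\begin{lemma}\label{lem_zonotope}
If $n\geq6/(1-\theta)$, then $z\mapsto hz$ is a flat frame of $Z$ of size $n$ that satisfies condition $\mathrm{(I)}$.
Furthermore, $Z$ contains $hQ$ and $[-h/3,h/3]^n$.
\end{lemma}
\begin{proof}
Let $Z_r\subseteq\R^r$ be the zonotope generated by the vectors $e_u\pm e_v$ with $u<v\leq r$.
Its support function is
\[
	2\sum_{u<v}\max\{|g_u|,|g_v|\}=\sum_{k=1}^r2(r-k)\,g_k^*,
\]
where $g_1^*\geq\ldots\geq g_r^*$ are the sorted absolute values of the entries of $g$.
Summation by parts shows that $Z_r$ contains every $y$ with
\begin{equation}\label{eq_Zr}
	\sum_{i\in T}|y_i|\leq|T|\,(2r-1-|T|)\qquad(T\subseteq[r]).
\end{equation}
Let $z\in Q$ and $|T|=k$.
We apply \eqref{eq_Q} separately to the positive and the negative entries in $T$, and use $k_1^2+k_2^2\geq k^2/2$ for $k_1+k_2=k$.
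This gives
\[
	\sum_{i\in T}|hz_i|\leq2nk\left(\theta\left(1-\frac{k}{2n}\right)+\varepsilon\right)\leq k\,(2n-3-k),
\]
where the last step holds because $(1-\theta)(2n-k)\geq(1-\theta)n\geq2n\varepsilon+3$.
By \eqref{eq_Zr}, we have $hQ\subseteq Z_n\subseteq Z$.
If $z_j=0$, then $hz$ even lies in the copy of $Z_{n-1}$ on the coordinates other than $j$.
The roots with a positive $j$--th entry add up to $he_j$, and none of them occurs in this copy.
Hence, $he_j+hz$ lies in $Z$ and on the boundary of $[-h,h]^n$, and so it lies on $\partial Z$.
Finally, the cube $[-h/3,h/3]^n$ satisfies \eqref{eq_Zr} with $r=n$.
\end{proof}

These zonotopes do not tile in general, so Lemma~\ref{lem_upper} is not available.
We obtain the matching coloring from a random covering in the manner of Erd\H{o}s and Rogers \cite{ER62}.

\begin{proposition}\label{prop_coloring}
For large $n$, we have $\chi_m(Z)\leq8n\log(8n)\,(2/\theta)^n+1$.
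\end{proposition}
\begin{proof}
We first estimate the volume of $Z$.
Let $z$ be uniformly distributed in $[-\theta,\theta]^n$.
The law of large numbers, applied to a finite grid of values $s$, shows that
\[
	\frac1n\sum_{i=1}^n(\sigma z_i-s)_+\leq\frac{(\theta-s)^2}{4\theta}+\varepsilon^2
	\qquad\mbox{for all }\sigma\in\{\pm1\},\ s\in[-\theta,\theta]
\]
with probability at least $1/2$ when $n$ is large.
In this case, $z\in Q$.
Indeed, let $|T|=k=\tau n$.
If $\tau\leq\varepsilon$, then $|z(T)|\leq\theta k$ suffices.
Otherwise, the choice $s=\theta(1-2\tau)$ gives
\[
	\sigma z(T)\leq ks+n\theta\tau^2+n\varepsilon^2\leq k\,(\theta(1-\tau)+\varepsilon).
\]
By Lemma~\ref{lem_zonotope}, $K:=\frac12\Int(Z)$ therefore has volume at least $(\theta h)^n/2$.

The set $K+2h\Z^n$ is avoiding, because a difference of two of its points either lies in $\Int(Z)$ or has a coordinate of absolute value greater than $h$.
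In the torus $\R^n/2h\Z^n$, the set $(1-1/n)K$ has relative volume at least $\lambda:=(\theta/2)^n/8$.
The grid with spacing $h/(4n)$ has $(8n)^n$ points.
With positive probability, it is covered by $\lfloor\lambda^{-1}n\log(8n)\rfloor+1$ independent random translates of $(1-1/n)K$.
Since $K/n$ contains $[-h/(8n),h/(8n)]^n$, the corresponding translates of $K$ cover the torus.
\end{proof}

\section{The growth rate for all types}
\label{sec_main}

We now collect the estimates.
By Lemma~\ref{lem_sandwich}, an upper bound on $\iota(P)$ and an upper bound on $\chi_m(P)$ together enclose $\chi(P)$, $\chi_m(P)$ and $1/m_1(P)$.

\begin{proof}[Proof of Theorem~\ref{thm_intro}]
We may assume $n\geq9$, so that $\Roots$ is of type $\RA$, $\RB$, $\RC$ or $\RD$.
If $P$ is a Vorono\"{\i} cell, then $\chi_m(P)\leq2^n$ by Lemma~\ref{lem_upper}.
For large $n$, the bound $\iota(P)\leq(2-\eta)^{-n}$ follows
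\begin{itemize}
\item for $\RA_n^*$ from Proposition~\ref{prop_expander} and Example~\ref{ex_permutohedron},
\item for the other lattices of type $\RA$ from Proposition~\ref{prop_coxeter},
\item for the lattices of type $\RB$, $\RC$ and $\RD$ from Proposition~\ref{prop_latticesD}.
\end{itemize}
The zonotope of type $\RA$ is a multiple of $\Vor(\RA_n^*)$.
For the other zonotopes, we choose a rational $\theta<1$ with $1+\theta>2-\eta$ and $2/\theta<2+\eta$.
Lemma~\ref{lem_zonotope} and Theorem~\ref{thm_criterion} then give $\iota(P)\leq(2-\eta)^{-n}$, and Proposition~\ref{prop_coloring} gives $\chi_m(P)\leq(2+\eta)^n$, both for large $n$.
In every case, the threshold for $n$ depends only on $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_intro2}]
Take $\delta$ from \eqref{eq_parameters}.
The cell $P$ is a linear image of the polytope $P_w$ in \eqref{eq_Pw}, so that Proposition~\ref{prop_expander} and Lemma~\ref{lem_upper} apply.
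\end{proof}

\begin{remark}
\begin{enumerate}
\item The lower bounds come from explicit finite configurations, namely linear images of boxes in $\Z^N$.
They require no measurability and hold for the fractional chromatic number as well.
\item For the permutohedron, the proof uses fewer than $2n$ of its $2^{n+1}-2$ facets.
Forbidding only the differences on these facets already forces a density of at most $(2-o(1))^{-n}$.
\item The estimates are asymptotic. They do not improve the known bounds in small dimensions.
\end{enumerate}
\end{remark}

\section*{Conclusion and future work}

We have shown that the chromatic number and the inverse of the maximal density of an avoiding set grow like $2^n$, up to a subexponential factor, for the Vorono\"{\i} cells and the zonotopes of all four infinite families of root systems.
For the Vorono\"{\i} cells, this is the rate predicted by Bachoc and Robins.
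For the lattices of expanders, the base tends to $2$ with the quality of the expansion.

The exact value \eqref{eq_BR} for the permutohedra of large dimension remains open, and so does the rate for a general parallelohedron.
The second question is as hard as the full conjecture.
A power $P^k$ of a parallelohedron is again one, and the $k$--th power of an avoiding set is avoiding.
A bound of the form $(2-o(1))^{-n}$ for all parallelohedra would therefore imply \eqref{eq_BR} for each of them.
A more accessible next case is that of all graphs with large minimum degree, where the excess \eqref{eq_excess} would have to be controlled in most neighborhoods of the graph at once.

\end{document}
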